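\documentclass[reqno,10pt,a4paper]{amsart}

\usepackage[margin=0.9in]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\tn}{tn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp complex Hessian inequalities for Green's functions]{Sharp complex Hessian inequalities for Green's functions of K\"ahler and quaternionic K\"ahler manifolds}
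\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish the sharp matrix Li--Yau--Hamilton inequality for the Green's function of a complete, non-parabolic K\"ahler manifold with non-negative bisectional curvature. Nothing is assumed at infinity, and equality on a single vector characterizes $\C^m$. We obtain the corresponding comparison with complex hyperbolic space under a negative curvature bound, as well as a quaternionic version which holds on all complete, non-parabolic hyperk\"ahler and negative quaternionic K\"ahler manifolds. Taking traces gives sharp gradient estimates for Green's functions. In the complex hyperbolic case, we show that a lower Ricci bound does not suffice for this estimate.
\end{abstract}

\maketitle

\section{Introduction} \label{sec: intro}

We determine the sharp form of the matrix Li--Yau--Hamilton inequality for Green's functions of K\"ahler manifolds. The inequality was introduced by Park \cite{ParkK} as an elliptic version of the heat equation estimate of Cao and Ni \cite{CN}. Our method comes from the work of Manea and Reznikov \cite{MR} on closed Einstein manifolds of positive sectional curvature. It also covers negative lower curvature bounds and quaternionic K\"ahler manifolds. We then derive some geometric consequences, and show that the bisectional curvature cannot be replaced by the Ricci curvature.

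\subsection{The sharp complex Hessian inequality.}
Manifolds are connected and without boundary, and $n$ always denotes the real dimension. On a complete, non-parabolic manifold, $G$ denotes the minimal positive Green's function with singularity at a fixed point $p$. It is normalized by $-\Delta G=(n-2)\omega_{n-1}\delta_p$, where $\omega_{n-1}$ is the area of the unit sphere of $\R^n$. On a K\"ahler manifold, the \emph{complex Hessian} of a function $u$ is
\[
\hess^+u\,(X,Y):=\tfrac12\big(\hess u(X,Y)+\hess u(JX,JY)\big).
\]

\begin{theorem} \label{th: flat}
Let $(M,g)$ be a complete, non-parabolic K\"ahler manifold of complex dimension $m\geq2$ with non-negative holomorphic bisectional curvature, and put $b:=G^{\frac1{2-2m}}$.

Then, on $M\setminus\{p\}$,
\begin{equation} \label{eq: flat}
\hess^+b^2\leq2g.
\end{equation}
Equality is attained on \emph{some} non-zero vector if and only if $(M,g)$ is isometric to $\C^m$.
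\end{theorem}

The trace of \eqref{eq: flat} is Colding's estimate $\|\nabla b\|\leq1$, which holds whenever $\ric\geq0$ (cf.~\cite{Colding}). The question of a matrix version, in the manner of Hamilton's extension \cite{Hamilton} of the Li--Yau inequality \cite{LY}, was taken up in \cite{Park}. There, a bound $\hess b^2\leq Cg$ with a non-sharp constant is obtained under non-negative sectional curvature, parallel Ricci curvature and conditions at infinity. The K\"ahler counterpart of that result is \cite{ParkK}. To our knowledge, it was not known whether the Euclidean constant is admissible in the K\"ahler case.

The Riemannian theory gives reason to doubt this. The inequality $\hess b^2\leq2g$ is false on $\C^N\times\C P^1$ for large $N$ (cf.~\cite[Appendix B]{MR}), and the argument of \cite{MR} gives it only on flat manifolds. These products satisfy the hypotheses of Theorem \ref{th: flat}, so the failure is entirely due to the anti-Hermitian part of the Hessian.

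We next allow negative curvature. Following \cite{LW}, we say that the bisectional curvature is \emph{bounded below by $-\kappa$} if, for all tangent vectors $X$ and $Y$,
\begin{equation} \label{eq: BK}
Rm(X,Y,Y,X)+Rm(JX,Y,Y,JX)\geq-2\kappa\big(\|X\|^2\|Y\|^2+\langle X,Y\rangle^2+\langle JX,Y\rangle^2\big).
\end{equation}
For $\kappa=1$, this is an equality on the complex hyperbolic space $\C H^m$ of holomorphic sectional curvature $-4$.

\begin{theorem} \label{th: hyperbolic}
Let $(M,g)$ be a complete, non-parabolic K\"ahler manifold of complex dimension $m\geq2$ with bisectional curvature bounded below by $-1$, and define $b$ by
\[
G=(2m-2)\int_b^\infty\frac{dr}{\sinh^{2m-1}r\,\cosh r}.
\]

Then, on $M\setminus\{p\}$,
\begin{equation} \label{eq: hyperbolic}
\hess^+\log\cosh b\leq g\qquad\text{and}\qquad\|\nabla b\|\leq1.
\end{equation}
Equality is attained on \emph{some} non-zero vector in the first inequality, or at \emph{some} point in the second, if and only if $(M,g)$ is isometric to $\C H^m$.
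\end{theorem}

On the model space, $b$ is the distance to $p$. The first inequality in \eqref{eq: hyperbolic} thus says that the complex Hessian comparison theorem (cf.~\cite{CN,LW,TY}) remains true, with no loss, when the distance is replaced by the smooth function $b$. Gradient estimates for such functions were obtained by Mari, Rigoli and Setti \cite{MRS} under lower Ricci bounds. Their model spaces are rotationally symmetric, and so do not include $\C H^m$.

There is also a quaternionic version. A manifold of dimension $4m\geq8$ is \emph{quaternionic K\"ahler} if its holonomy lies in $\mathrm{Sp}(m)\mathrm{Sp}(1)$; we include hyperk\"ahler manifolds in this class. It carries local almost complex structures $J_1,J_2,J_3$ satisfying the quaternion relations. With $J_0:=\mathrm{Id}$, we put $\hess^+u:=\frac14\sum_{i=0}^3\hess u(J_i\cdot,J_i\cdot)$.

\begin{theorem} \label{th: quaternionic}
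Let $(M,g)$ be a complete, non-parabolic quaternionic K\"ahler manifold of dimension $4m\geq8$.
\begin{enumerate}
\item If the scalar curvature is zero and $b:=G^{\frac1{2-4m}}$, then $\hess^+b^2\leq2g$ on $M\setminus\{p\}$.
\item If the scalar curvature is $-16m(m+2)$ and $G=(4m-2)\int_b^\infty\sinh^{1-4m}r\,\cosh^{-3}r\,dr$, then, on $M\setminus\{p\}$,
\[
\hess^+\tanh^2b+2\tanh^2b\;g\leq2g\qquad\text{and}\qquad\|\nabla b\|\leq1.
\]
\end{enumerate}
Equality is attained in any one of these inequalities, on \emph{some} non-zero vector or at \emph{some} point, if and only if $(M,g)$ is isometric to $\R^{4m}$ in the first case and to $\Hq H^m$ in the second.
\end{theorem}

No bound on the sectional curvature is imposed in Theorem \ref{th: quaternionic}. All three theorems concern non-compact manifolds, and we do not treat comparison with the projective spaces.

\subsection{The proof of the sharp complex Hessian inequality.}
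We describe the argument for Theorem \ref{th: flat}. The aim is to apply the maximum principle to the largest eigenvalue $\lambda$ of $\cH:=\hess^+b^2$. The obstacle is that the equation for $\cH$ contains a derivative of $\tr\cH$, which has no sign at a maximum of $\lambda$.

We remove it using the main idea of \cite{MR}. If the top eigenvector is extended to a vector field with non-zero derivative, the maximum principle gains a favourable term (cf.~also \cite{Andrews,BCD}). This term controls the divergence of the tensor, and the divergence of a Hessian can be computed from its trace.

In \cite{MR}, the Einstein condition is needed both to commute the Laplacian with the Hessian and to handle a Ricci term in the divergence. For the complex Hessian, the commutation always holds and the Ricci term cancels. Moreover, the remaining curvature terms are bisectional curvatures. We arrive at
\[
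\Delta\lambda+\langle Z,\nabla\lambda\rangle\geq\frac n{b^2}\big(\lambda-2\|\nabla b\|^2\big)^2
\]
in the viscosity sense, with an explicit vector $Z$. The right-hand side is quadratic in $\lambda$. We can therefore use barriers which blow up on a level set of $b$, and this is why no information at infinity is required.

\subsection{Applications of the Hessian inequality.}
In Section \ref{sec: applications}, we show that the gradient deficit $1-\|\nabla b\|^2$ controls the deficit in the Hessian inequality pointwise. In the setting of Theorem \ref{th: flat}, this gives the two-sided bound
\[
-2(m-1)g\leq\hess^+b^2\leq2g,
\]
although the curvature may be unbounded. We also prove a sharp volume comparison for the regions between level sets of $b$, and a monotonicity formula on complex submanifolds.

\subsection{The Hessian inequality for K\"ahler--Einstein manifolds.}
G.~Liu \cite{Liu} showed that Laplacian comparison with the complex space forms fails under a lower Ricci bound. In Appendix \ref{app: Einstein}, we prove the same for our inequalities when $m\geq4$. The Hessian inequality fails on a K\"ahler--Einstein manifold, having the Einstein constant of the model, as soon as its curvature tensor at $p$ differs from that of the model. The gradient estimate in \eqref{eq: hyperbolic} fails for certain Cheng--Yau metrics. Thus, unlike Colding's estimate, it is not a consequence of a Ricci bound.

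\subsection{Organization of the paper.}
Theorems \ref{th: flat}--\ref{th: quaternionic} are proved together in Section \ref{sec: inequality}, and Section \ref{sec: applications} contains their applications. Appendix \ref{app: pole} records the behaviour of $b$ near $p$, and Appendix \ref{app: Einstein} gives the counterexamples.

\section{The sharp Hessian inequality} \label{sec: inequality}

We first fix notation covering all three theorems. Our curvature convention is $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $Rm(X,Y,V,W)=\langle R(X,Y)V,W\rangle$, and we write $R_X:=Rm(\cdot,X,X,\cdot)$. We identify vectors with one-forms and two-tensors with endomorphisms, and put $X\odot Y:=\frac12(X\otimes Y+Y\otimes X)$.

Let $\kappa\geq0$ and $m\geq2$. Throughout, $(M,g)$ is complete and non-parabolic, has dimension $n=\mu m$, and is of one of two types:
\begin{itemize}
\item[(K)] $\F=\C$, $\mu=2$, and $M$ is K\"ahler and satisfies \eqref{eq: BK};
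\item[(Q)] $\F=\Hq$, $\mu=4$, and $M$ is quaternionic K\"ahler with scalar curvature $-16m(m+2)\kappa$.
\end{itemize}
Let $J_0=\mathrm{Id}$ and let $J_1,\dots,J_{\mu-1}$ be the (local) almost complex structures. The span of the vectors $J_ie$ is the \emph{line} $\F e$. For a symmetric two-tensor $T$, set
\[
T^+:=\frac1\mu\sum_{i=0}^{\mu-1}T(J_i\cdot,J_i\cdot).
\]
The map $T\mapsto T^+$ is globally defined, parallel and trace-preserving. Since $T^+$ commutes with each $J_i$, its eigenspaces are orthogonal sums of lines.

Put $\sn r:=\sinh(\sqrt\kappa\,r)/\sqrt\kappa$, read as $r$ when $\kappa=0$, and let $\cs:=\sn'$ and $\tn:=\sn/\cs$. The model space $M_\kappa$ is $\F^m$ if $\kappa=0$, and otherwise is $\F H^m$ with sectional curvatures in $[-4\kappa,-\kappa]$. Its spheres have area $\omega_{n-1}\sn^{n-1}r\,\cs^{\mu-1}r$, so its Green's function is
\[
G_\kappa(r):=(n-2)\int_r^\infty\sn^{1-n}s\,\cs^{1-\mu}s\,ds.
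\]
This is a decreasing diffeomorphism of $(0,\infty)$, and we define $b:=G_\kappa^{-1}\circ G$. The equation $\Delta G=0$ becomes
\begin{equation} \label{eq: Delta b}
\tn b\;\Delta b=\big(n-1+(\mu-1)\kappa\tn^2b\big)\|\nabla b\|^2.
\end{equation}

We will compute with the quantities
\[
t:=\tn^2b,\qquad\alpha:=2\tn b\;db,\qquad\sigma:=2\|\nabla b\|^2,\qquad f:=\cs^{2-\mu}b,\qquad\varepsilon:=\Big(1-\frac\mu2\Big)\kappa.
\]
They satisfy
\begin{equation} \label{eq: basic}
\|\alpha\|^2=2t\sigma,\qquad dt=(1-\kappa t)\alpha,\qquad df=\varepsilon f\alpha,\qquad\frac{1-\kappa t}t=\frac1{\sn^2b}.
\end{equation}
Let $\phi$ be a function of $b$ with $d\phi=f\alpha$. We may take $\phi=b^2$ if $\kappa=0$. If $\kappa>0$, we may take $\phi=\frac2\kappa\log\cs b$ in case (K) and $\phi=\tn^2b$ in case (Q). Finally, define
\begin{equation} \label{eq: B}
B:=\frac1f\hess\phi=2\tn b\,\hess b+2\big(1-(\mu-1)\kappa t\big)\,db\otimes db,\qquad\cH:=B^+.
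\end{equation}
By \eqref{eq: Delta b},
\begin{equation} \label{eq: trace}
\tr\cH=\tr B=n\sigma.
\end{equation}
The following statement contains Theorems \ref{th: flat}--\ref{th: quaternionic}.

\begin{theorem} \label{th: main}
On $M\setminus\{p\}$, we have $\cH\leq2g$ and $\|\nabla b\|\leq1$. Equality is attained on some non-zero vector in the first inequality, or at some point in the second, if and only if $(M,g)$ is isometric to $M_\kappa$.
\end{theorem}

We start with three standard consequences of the special holonomy. For a symmetric two-tensor $T$, let $Rm(T)(X,Y):=\langle T,Rm(\cdot,X,Y,\cdot)\rangle$, and let
\[
\Box T:=\Delta T+2Rm(T)-\ric\circ\,T-T\circ\ric
\]
be the negative of the Lichnerowicz Laplacian.

\begin{lemma} \label{lemma: structure}
Let $e$ be a unit vector, let $\pi$ be the orthogonal projection onto $\F e$, and let $u$ be a smooth function. Then
\begin{align}
R_X^+(e,e)&\geq-\kappa\Big(\|X\|^2+\Big(3-\frac4\mu\Big)\|\pi X\|^2\Big)\quad\text{for every vector }X, \label{eq: curvature}\\
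\Box\hess^+u&=\hess^+\Delta u, \label{eq: commute}\\
\dv\hess^+u&=\frac1\mu\,d\Delta u-2\varepsilon(m-1)\,du. \label{eq: div}
\end{align}
In particular, $\ric\geq-(n+3\mu-4)\kappa g$.
\end{lemma}

\begin{proof}
The curvature tensor of $M_\kappa$ is
\begin{equation} \label{eq: model curvature}
R^0(X,Y)V=-\kappa\Big(\langle Y,V\rangle X-\langle X,V\rangle Y+\sum_{i\geq1}\big(\langle J_iY,V\rangle J_iX-\langle J_iX,V\rangle J_iY-2\langle J_iX,Y\rangle J_iV\big)\Big).
\end{equation}
In case (Q), we use Alekseevskii's decomposition $R=R^0+W$. Here $W$ is a Ricci-flat algebraic curvature tensor such that $W(X,Y)$ commutes with each $J_i$ (cf.~\cite{Salamon} and \cite[Chapter 14]{Besse}). In particular, $\ric=-(n+8)\kappa g$.

In case (K), \eqref{eq: curvature} is the hypothesis \eqref{eq: BK}. In case (Q), the Bianchi identity gives
\[
W(e,X,X,e)+W(J_1e,X,X,J_1e)=W(e,J_1e,J_1X,X).
\]
The right-hand side changes sign when $e$ is replaced by $J_2e$. Hence $W$ does not contribute to $R_X^+(e,e)$, and \eqref{eq: model curvature} gives equality in \eqref{eq: curvature}. Summing \eqref{eq: curvature} over an orthogonal decomposition into lines gives the Ricci bound.

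The Lichnerowicz Laplacian commutes with parallel maps between tensor bundles, and agrees with the Hodge Laplacian on forms (cf.~\cite{SW}). In case (K), the two-form $\hess^+u(J\cdot,\cdot)$ is a constant multiple of $i\partial\bar\partial u$, so \eqref{eq: commute} follows from the K\"ahler identities. In case (Q), the metric is Einstein, so $\Box\hess u=\hess\Delta u$, and we apply $T\mapsto T^+$ to both sides.

For \eqref{eq: div}, let $(e_j)$ be an orthonormal basis. Commuting derivatives and using that $J_i$ is skew-symmetric for $i\geq1$, we find
\begin{align*}
\mu\,(\dv\hess^+u)(X)&=\sum_{i\geq0}\sum_j(\nabla_{e_j}\hess u)(J_ie_j,J_iX)\\
&=d\Delta u(X)+\ric(\nabla u,X)+\frac12\sum_{i\geq1}\sum_j\langle R(e_j,J_ie_j)\nabla u,J_iX\rangle.
\end{align*}
Every K\"ahler curvature tensor satisfies $\frac12\sum_jR(e_j,Je_j)=-J\circ\ric$. In case (K), the last two terms therefore cancel, which proves \eqref{eq: div} since $\varepsilon=0$. In case (Q), the same identity shows that $W$ does not contribute, while \eqref{eq: model curvature} gives $\frac12\sum_jR^0(e_j,J_ie_j)=n\kappa J_i$. The last two terms then add up to $(3n-n-8)\kappa\,du(X)=-8\varepsilon(m-1)\,du(X)$.
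\end{proof}

With these identities, we can compute the divergence of $\cH$ and the equation it satisfies.

\begin{lemma} \label{lemma: equation}
Put $S:=B+\frac{\mu\kappa}2\alpha\otimes\alpha$. On $M\setminus\{p\}$, we have
\begin{equation} \label{eq: div H}
\dv\cH=m\,d\sigma+\varepsilon\big(m(\sigma-2)\alpha-(\cH-2g)\alpha\big)
\end{equation}
and
\begin{equation} \label{eq: equation}
\begin{split}
\frac tn\Big(\Box\cH+\Big(2\varepsilon-\frac nt\Big)\nabla_\alpha\cH\Big)
&=\big(S^2+R_\alpha-2\,d\sigma\odot\alpha\big)^+-(1-\kappa t)\sigma\cH\\
&\quad+\frac{\kappa\sigma}2(\mu-4-\mu\kappa t)(\alpha\otimes\alpha)^+.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We have $\hess^+\phi=f\cH$ and $\Delta\phi=nf\sigma$. Applying \eqref{eq: div} to $\phi$ and dividing by $f$ gives
\[
\dv\cH+\varepsilon\cH\alpha=m\,d\sigma+\varepsilon m\sigma\alpha-2\varepsilon(m-1)\alpha,
\]
which is \eqref{eq: div H}.

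Next, \eqref{eq: commute} reads $\Box(f\cH)=n\hess^+(f\sigma)$. Since $df=\varepsilon\,d\phi$, we have $\hess f=\varepsilon fB$ and $\Delta f=\varepsilon nf\sigma$. The term $\varepsilon nf\sigma\cH$ thus occurs on both sides, and cancelling it leaves
\begin{equation} \label{eq: step 1}
\Box\cH+2\varepsilon\nabla_\alpha\cH=n\big(\hess\sigma+2\varepsilon\,d\sigma\odot\alpha\big)^+.
\end{equation}

To find $\hess\sigma$, we differentiate the identity $\frac12\|\nabla\phi\|^2=f^2t\sigma$. Write $\tau:=1-(\mu-1)\kappa t$, so that $\tau=1-\kappa t+2\varepsilon t$. By \eqref{eq: basic}, we have $d(f^2t)=f\tau\,d\phi$, and hence
\[
\hess(f^2t)=f^2\Big(\tau B-\frac\kappa2\big(3\mu-4-\mu(\mu-1)\kappa t\big)\alpha\otimes\alpha\Big).
\]
Differentiating the identity once gives
\begin{equation} \label{eq: B alpha}
B\alpha=t\,d\sigma+\tau\sigma\alpha.
\end{equation}
For the second derivative, we use
\[
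\tfrac12\hess\|\nabla\phi\|^2=\nabla_{\nabla\phi}\hess\phi+(\hess\phi)^2+R_{\nabla\phi}=f^2\big(\nabla_\alpha B+2\varepsilon t\sigma B+B^2+R_\alpha\big).
\]
Comparing this with the product rule for $\hess(f^2t\sigma)$, and noting that $2\tau-2\varepsilon t=2-\mu\kappa t$, we obtain
\begin{equation} \label{eq: step 2}
\begin{split}
t\big(\hess\sigma+2\varepsilon\,d\sigma\odot\alpha\big)&=\nabla_\alpha B+B^2+R_\alpha-(1-\kappa t)\sigma B-(2-\mu\kappa t)\,d\sigma\odot\alpha\\
&\quad+\frac{\kappa\sigma}2\big(3\mu-4-\mu(\mu-1)\kappa t\big)\alpha\otimes\alpha.
\end{split}
\end{equation}
Finally, by \eqref{eq: B alpha},
\[
B^2=S^2-\mu\kappa t\,d\sigma\odot\alpha-\frac{\kappa\sigma}2\big(2\mu\tau+\mu^2\kappa t\big)\alpha\otimes\alpha.
\]
Substituting this into \eqref{eq: step 2}, and the result into \eqref{eq: step 1}, proves \eqref{eq: equation}.
\end{proof}

The term $d\sigma\odot\alpha$ in \eqref{eq: equation} is the obstacle mentioned in the introduction. We will cancel it against \eqref{eq: div H} by means of the next lemma. Optimizing the lemma in $\xi$ gives the divergence estimate that is obtained in \cite[Section 2]{MR} by the Cauchy--Schwarz inequality.

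\begin{lemma} \label{lemma: null}
Let $T$ be a smooth symmetric two-tensor with $T\geq0$ near a point $q$, and let $e\in T_qM$ satisfy $Te=0$. Then, at $q$, we have $(\nabla T)(e,e)=0$ and
\[
(\Delta T)(e,e)+4\xi\,(\dv T)(e)+2\xi^2\tr T\geq0\qquad\text{for every }\xi\in\R.
\]
\end{lemma}

\begin{proof}
Choose a vector field $V$ with $V|_q=e$ and $\nabla V|_q=\xi\,\mathrm{Id}$. The function $T(V,V)$ has a local minimum at $q$. Since $Te=0$, its differential there is $(\nabla T)(e,e)$, and its Laplacian is
\[
(\Delta T)(e,e)+4\sum_j(\nabla_{e_j}T)(\nabla_{e_j}V,e)+2\sum_jT(\nabla_{e_j}V,\nabla_{e_j}V).
\]
The former vanishes and the latter is non-negative.
\end{proof}

Let $\lambda$ be the largest eigenvalue of $\cH$. It is continuous, and $\lambda\geq\sigma$ by \eqref{eq: trace}. By Lemma \ref{lemma: pole}, it extends continuously to $M$ with $\lambda(p)=2$.

At a point $q\neq p$, choose a line in the $\lambda$-eigenspace. In this line, choose a unit vector $e$ such that the projection of $\alpha$ onto the line is a multiple of $e$. Then
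\begin{equation} \label{eq: choice}
\cH e=\lambda e,\qquad\alpha(J_ie)=0\ \text{ for }i\geq1,\qquad a:=\alpha(e)\ \text{ satisfies }\ a^2\leq2t\sigma.
\end{equation}

\begin{proposition} \label{prop: viscosity}
Let $\varphi$ be smooth near $q\neq p$, with $\varphi\geq\lambda$ near $q$ and $\varphi(q)=\lambda(q)$. With $e$ and $a$ as in \eqref{eq: choice}, put
\[
Z:=\Big(2\varepsilon-\frac nt\Big)\alpha+\frac{2a}te.
\]
Then, at $q$,
\begin{equation} \label{eq: viscosity}
\Delta\varphi+\langle Z,\nabla\varphi\rangle\geq\frac n{\sn^2b}(\lambda-\sigma)^2+\kappa(\lambda-2)\Big(n\lambda+\Big(\frac n2+\mu-2\Big)\frac{a^2}t\Big).
\end{equation}
\end{proposition}

\begin{proof}
We first evaluate \eqref{eq: equation} on $e$. By \eqref{eq: choice},
\[
(\alpha\otimes\alpha)^+e=\frac a\mu\alpha,\qquad(d\sigma\odot\alpha)^+(e,e)=\frac a\mu\,d\sigma(e).
\]
In particular, $S^+e=\lambda e+\frac\kappa2a\alpha$. The convexity of the squared norm then gives
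\[
(S^2)^+(e,e)=\frac1\mu\sum_i\|J_i^{-1}SJ_ie\|^2\geq\|S^+e\|^2=\lambda^2+\kappa\lambda a^2+\frac12\kappa^2t\sigma a^2.
\]
By \eqref{eq: curvature}, we also have $R_\alpha^+(e,e)\geq-2\kappa t\sigma-(3-4/\mu)\kappa a^2$.

To pass from $\Box$ to $\Delta$, decompose $T_qM$ into orthogonal lines, each contained in an eigenspace of $\cH$, one of them being $\F e$. Let $(e_j)$ be an adapted orthonormal basis, with eigenvalues $\lambda_j$. Applying \eqref{eq: curvature} with $X=e$ to each of the lines orthogonal to $\F e$, we get
\[
(\Delta\cH-\Box\cH)(e,e)=2\sum_j(\lambda-\lambda_j)Rm(e_j,e,e,e_j)\geq-2\kappa\sum_j(\lambda-\lambda_j)=-2\kappa n(\lambda-\sigma).
\]
Inserting these four relations into \eqref{eq: equation} and collecting terms yields
\begin{equation} \label{eq: on e}
\begin{split}
\frac tn\Big(\Delta\cH+\Big(2\varepsilon-\frac nt\Big)\nabla_\alpha\cH\Big)(e,e)
&\geq(1-\kappa t)\lambda(\lambda-\sigma)+\kappa t\lambda(\lambda-2)-\frac{2a}\mu\,d\sigma(e)\\
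&\quad+\kappa a^2\Big(\lambda-2+\Big(\frac12-\frac2\mu\Big)(\sigma-2)\Big).
\end{split}
\end{equation}

Now apply Lemma \ref{lemma: null} to $T:=\varphi g-\cH$, with $\xi:=a/(2t)$. At $q$, we have $\tr T=n(\lambda-\sigma)$ and $(\nabla_\alpha\cH)(e,e)=d\varphi(\alpha)$. The lemma therefore gives
\begin{equation} \label{eq: gain}
\frac tn\big(\Delta\varphi+\langle Z,\nabla\varphi\rangle\big)\geq\frac tn\Big(\Delta\cH+\Big(2\varepsilon-\frac nt\Big)\nabla_\alpha\cH\Big)(e,e)+\frac{2a}n(\dv\cH)(e)-\frac{a^2}{2t}(\lambda-\sigma).
\end{equation}
By \eqref{eq: div H},
\[
\frac{2a}n(\dv\cH)(e)=\frac{2a}\mu\,d\sigma(e)+\kappa a^2\Big(\frac{\mu-2}n(\lambda-2)-\Big(1-\frac2\mu\Big)(\sigma-2)\Big).
\]
When this and \eqref{eq: on e} are substituted into \eqref{eq: gain}, the terms containing $d\sigma(e)$ cancel. The coefficient of $\kappa a^2$ becomes
\[
\lambda-2-\frac{\sigma-2}2+\frac{\mu-2}n(\lambda-2)=\frac{\lambda-\sigma}2+\Big(\frac12+\frac{\mu-2}n\Big)(\lambda-2).
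\]
Consequently,
\[
\frac tn\big(\Delta\varphi+\langle Z,\nabla\varphi\rangle\big)\geq(1-\kappa t)(\lambda-\sigma)\Big(\lambda-\frac{a^2}{2t}\Big)+\kappa(\lambda-2)\Big(t\lambda+\Big(\frac12+\frac{\mu-2}n\Big)a^2\Big).
\]
Since $\lambda\geq\sigma\geq a^2/(2t)$, the claim follows from the last identity in \eqref{eq: basic}.
\end{proof}

It remains to localize the maximum principle and to analyse the equality case.

\begin{proof}[Proof of Theorem \ref{th: main}]
By \eqref{eq: trace}, both inequalities follow once we show that $\lambda\leq2$.

\emph{The case $\kappa=0$.} Here $\ric\geq0$, and we use two known facts. First, $\|\nabla b\|\leq1$, so that $\sigma\leq2$ (cf.~\cite{Colding}). Second, $G$ tends to zero at infinity (cf.~\cite{LY}), so that $t=b^2$ is proper. As $\alpha=dt$ and $\Delta t=n\sigma$, we have
\begin{equation} \label{eq: log t}
\Delta\log t+\langle Z,\nabla\log t\rangle=\frac{(n-2)\sigma}t-\frac{2n\sigma}t+\frac{2a^2}{t^2}\leq0,\qquad\|\nabla\log t\|^2=\frac{2\sigma}t\leq\frac4t.
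\end{equation}
For $L>0$, define
\[
\Phi_L:=\frac{24}{n(L-\log t)^2}\qquad\text{on }\{\log t<L\},
\]
with $\Phi_L(p):=0$. As a function of $\log t$, it is increasing and has second derivative $n\Phi_L^2/4$. By \eqref{eq: log t}, it follows that $\Delta\Phi_L+\langle Z,\nabla\Phi_L\rangle\leq n\Phi_L^2/t$.

The domain of $\Phi_L$ is precompact and $\Phi_L$ blows up at its boundary, so $\lambda-\Phi_L$ attains its maximum $c$ at some point $q$. Suppose that $c>2$. Then $q\neq p$, and $\lambda-\sigma\geq c-2+\Phi_L>\Phi_L$ at $q$. Proposition \ref{prop: viscosity} with $\varphi=c+\Phi_L$ gives
\[
\frac nt\Phi_L^2\geq\frac nt(\lambda-\sigma)^2>\frac nt\Phi_L^2,
\]
which is impossible. Hence $\lambda\leq2+\Phi_L$, and we let $L\to\infty$.

\emph{The case $\kappa>0$.} Since the Ricci curvature is bounded below, there is a smooth proper function $\rho\geq0$ on $M$ with $\|\nabla\rho\|$ and $|\Delta\rho|$ bounded (cf.~\cite[Chapter I, Theorem 4.2]{SY}). Fix a smooth function $\Psi:[0,2)\to[0,\infty)$ which vanishes on $[0,1]$ and equals $(2-s)^{-2}$ for $s$ near $2$. For $L\geq1$ so large that $\rho<L$ on $\overline{B_1(p)}$, put $\Phi_L:=\Psi(\rho/L)$ on $\{\rho<2L\}$. Then
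\begin{equation} \label{eq: cutoff}
\|\nabla\Phi_L\|\leq\frac CL(1+\Phi_L)^{3/2},\qquad|\Delta\Phi_L|\leq\frac CL(1+\Phi_L)^2.
\end{equation}
Here and below, $C$ is independent of $L$.

The minimal Green's function is bounded outside $B_1(p)$, so $t$ has a positive lower bound there. As $|\varepsilon|\leq\kappa\leq1/t$ and $\sigma\leq\lambda$, it follows that, outside $B_1(p)$,
\[
\|Z\|\leq(n+4)\frac{\|\alpha\|}t=(n+4)\sqrt{\frac{2\sigma}t}\leq C\sqrt\lambda.
\]
Let $c$ be the maximum of $\lambda-\Phi_L$, attained at $q$, and suppose that $c>2$. Then $q\neq p$, and $\lambda>2+\Phi_L$ at $q$. Since $\Phi_L$ vanishes on $B_1(p)$, Proposition \ref{prop: viscosity} and \eqref{eq: cutoff} give
\[
n\kappa\lambda(\lambda-2)\leq\frac CL\lambda^2\qquad\text{at }q.
\]
Thus $1-2/c\leq1-2/\lambda(q)\leq C/L$. For large $L$, we conclude in either case that $\lambda-\Phi_L\leq2(1-C/L)^{-1}$. Letting $L\to\infty$ gives $\lambda\leq2$.

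\emph{Rigidity.} Suppose that equality is attained in one of the two inequalities. Since $\sigma\leq\lambda\leq2$, the non-negative function $u:=2-\lambda$ then vanishes at some point of $M\setminus\{p\}$. By Proposition \ref{prop: viscosity}, every smooth function $\psi$ touching $u$ from below satisfies
\begin{equation} \label{eq: Hopf}
\Delta\psi\leq C(\|\nabla\psi\|+u)
\end{equation}
at the contact point, with $C$ locally uniform on $M\setminus\{p\}$.

Hopf's argument shows that $u\equiv0$. Otherwise, as $M\setminus\{p\}$ is connected, there is a small closed geodesic ball $\overline{B_s(o)}\subset M\setminus\{p\}$ which meets $\{u=0\}$ in exactly one point $q$, lying on its boundary. For $N$ large, the function $\psi:=e^{-N\dist(o,\cdot)^2}-e^{-Ns^2}$ satisfies $\Delta\psi>C(\|\nabla\psi\|+|\psi|)$ on a small ball $U$ around $q$. For small $\eta>0$, the function $u-\eta\psi$ is positive on $\partial U$ and vanishes at $q$. It therefore has an interior minimum at which $u\leq\eta\psi$, and this contradicts \eqref{eq: Hopf}.

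Hence $\lambda\equiv2$. Taking $\varphi\equiv2$ in \eqref{eq: viscosity} gives $\sigma\equiv2$, so $\|\nabla b\|\equiv1$ and $\cH\equiv2g$. Put $r:=\dist(p,\cdot)$. Since $b\to0$ at $p$, we have $b\leq r$. Conversely, $M$ is complete and $b>0$ away from $p$, so the unit-speed flow line of $-\nabla b$ from a point $x$ must reach $p$ by time $b(x)$. Thus $b=r$. In particular, $r$ is smooth on $M\setminus\{p\}$, so $p$ has no cut points and $\exp_p$ is a diffeomorphism.

Along a radial geodesic, let $E_1$ be the span of the vectors $J_i\nabla r$ with $i\geq1$, and let $E_2:=(\F\nabla r)^\perp$. Both subbundles are parallel along the geodesic. Put
\[
h_1:=\frac1{\tn r}+\kappa\tn r,\qquad h_2:=\frac1{\tn r}.
\]
Tracing $\cH=2g$ over $\F\nabla r$ and over $E_2$, we see from \eqref{eq: B} that $\hess r$ has trace $(\mu-1)h_1$ on $E_1$ and trace $(n-\mu)h_2$ on $E_2$. Since $h_1'+h_1^2=4\kappa$ and $h_2'+h_2^2=\kappa$, the Riccati equation and the Ricci bound give
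\[
\|\!\hess r\|^2=-\partial_r\Delta r-\ric(\nabla r,\nabla r)\leq(\mu-1)h_1^2+(n-\mu)h_2^2.
\]
By the equality case of the Cauchy--Schwarz inequality, $\hess r$ acts as $h_1$ on $E_1$ and as $h_2$ on $E_2$, exactly as in $M_\kappa$. The normal Jacobi fields vanishing at $p$ satisfy $Y'=(\hess r)Y$, so they have the same lengths as in $M_\kappa$. Normal coordinates therefore give an isometry between $M$ and $M_\kappa$.

Conversely, on $M_\kappa$ we have $b=r$, and the above description of $\hess r$ gives $\cH=2g$.
\end{proof}

\section{Applications} \label{sec: applications}

We keep the setting of Section \ref{sec: inequality}. Our first application is the counterpart of the deficit estimate in \cite[Section 4]{MR}.

\begin{proposition} \label{prop: deficit}
On $M\setminus\{p\}$, we have $0\leq2g-\cH\leq2m(1-\|\nabla b\|^2)g$ and
\[
4n\big(1-\|\nabla b\|^2\big)^2\leq\|\cH-2g\|^2\leq4nm\big(1-\|\nabla b\|^2\big)^2.
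\]
\end{proposition}

\begin{proof}
The tensor $T:=2g-\cH$ is non-negative by Theorem \ref{th: main}, and $\tr T=2n(1-\|\nabla b\|^2)$. Each of its eigenvalues has multiplicity at least $\mu$, and so is at most $\tr T/\mu$. This is the first claim. It also gives $(\tr T)^2/n\leq\|T\|^2\leq(\tr T)^2/\mu$, which is the second.
\end{proof}

Under our hypotheses, geodesic balls have at most the model volume (cf.~\cite{LW,KLZ}). For the sublevel sets of $b$, the inequality is reversed. Let $V_\kappa(r)$ be the volume of a ball of radius $r$ in $M_\kappa$.

\begin{proposition} \label{prop: volume}
For all $0<r_1<r_2$, we have
\[
\vol\{r_1<b<r_2\}\geq V_\kappa(r_2)-V_\kappa(r_1).
\]
Equality holds for some such pair if and only if $(M,g)$ is isometric to $M_\kappa$.
\end{proposition}

\begin{proof}
Put $c:=(n-2)\omega_{n-1}$, and let $G_j\uparrow G$ be the Dirichlet Green's functions of a smooth exhaustion of $M$, extended by zero. For $0<s_1<s_2$ and $k>j$, integration by parts gives
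\[
\int_{s_1<G_j<s_2}\|\nabla G_j\|^2=c(s_2-s_1),\qquad\int_M\|\nabla(G_k-G_j)\|^2=c\,(G_k-G_j)(p).
\]
The last quantity tends to zero as $j,k\to\infty$, so the first identity also holds for $G$. Changing variables from $G$ to $b$, we obtain
\[
\int_{r_1<b<r_2}\|\nabla b\|^2=\int_{r_1}^{r_2}\frac{c\,dr}{|G_\kappa'(r)|}=V_\kappa(r_2)-V_\kappa(r_1).
\]
Both claims now follow from Theorem \ref{th: main}.
\end{proof}

The full complex Hessian inequality also gives a monotonic quantity on each complex submanifold.

\begin{proposition} \label{prop: submanifold}
In the setting of Theorem \ref{th: flat}, let $\Sigma\subset M$ be a properly embedded complex submanifold of complex dimension $j\geq1$.

Then, on the set of positive regular values of $b|_\Sigma$, the function
\[
D(r):=2j\vol\big(\Sigma\cap\{b\leq r\}\big)-r\int_{\Sigma\cap\{b=r\}}\|\nabla^\Sigma b\|
\]
is non-negative and non-decreasing. If $\Sigma$ meets $\{r_1<b<r_2\}$, then $D(r_1)=D(r_2)$ if and only if $(M,g)$ is isometric to $\C^m$.
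\end{proposition}

\begin{proof}
The function $b^2$ is proper, and it is of class $C^2$ on $M$ by Lemma \ref{lemma: pole}. Since $\Sigma$ is minimal and $T\Sigma$ is $J$-invariant, we have $\Delta_\Sigma b^2=\tr_{T\Sigma}\cH$. By the divergence theorem,
\[
D(r)=\frac12\int_{\Sigma\cap\{b\leq r\}}\tr_{T\Sigma}(2g-\cH).
\]
By Theorem \ref{th: flat}, the integrand vanishes if $M$ is isometric to $\C^m$, and is positive away from $p$ otherwise.
\end{proof}

\appendix

\section{Asymptotics near the singularity} \label{app: pole}

The following lemma was used to extend $\lambda$ across $p$. Its proof is the usual rescaling argument (cf.~for instance \cite[Appendix A]{MR}).

\begin{lemma} \label{lemma: pole}
As $r=\dist(p,\cdot)\to0$, we have $b/r\to1$, $\|\nabla b\|\to1$ and $B=2g+o(1)$.
\end{lemma}

\begin{proof}
It is classical that $r^{n-2}G\to1$. For $s>0$, pull back $s^{-2}g$ by the map $x\mapsto\exp_p(sx)$. As $s\to0$, these metrics converge smoothly on compact sets to the flat metric of $T_pM$. The functions $s^{n-2}G(\exp_p(sx))$ are harmonic for them, and converge locally uniformly to $\|x\|^{2-n}$ on $T_pM\setminus\{0\}$. By interior elliptic estimates, they converge in $C^2_{\mathrm{loc}}$.

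We also have $s^{n-2}G_\kappa(sr)\to r^{2-n}$ in $C^2_{\mathrm{loc}}(0,\infty)$. Hence $s^{-1}b(\exp_p(sx))\to\|x\|$ in $C^2_{\mathrm{loc}}(T_pM\setminus\{0\})$. Evaluating on $\{\|x\|=1\}$ gives the first two limits, as well as $b\hess b+db\otimes db=g+o(1)$. The last claim then follows from \eqref{eq: B}.
\end{proof}

\section{The Hessian inequality on K\"ahler--Einstein manifolds} \label{app: Einstein}

Let $(M,g)$ be a complete, non-parabolic K\"ahler manifold of complex dimension $m\geq4$ with $\ric=-2(m+1)\kappa g$, where $\kappa\geq0$. We do not assume \eqref{eq: BK}. Define $b$ and $\cH$ as in Section \ref{sec: inequality}, with $\mu=2$. As in \cite[Appendix B]{MR}, we test the inequalities by expanding $G$ at its singularity.

At $p$, write $R=R^0+W$ with $R^0$ as in \eqref{eq: model curvature}, so that $W$ is a Ricci-flat K\"ahler curvature tensor. For $x\in T_pM$, put
\[
W_x:=W(\cdot,x,x,\cdot),\qquad P(x):=W(Jx,x,x,Jx).
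\]
The quartic polynomial $P$ determines $W$, and it is harmonic because $W$ is Ricci-flat. It therefore has mean zero on the unit sphere. By compactness, there is $c_m>0$ such that
\begin{equation} \label{eq: P}
\max_{\|x\|=1}P\geq c_m\|W\|\qquad\text{and}\qquad\min_{\|x\|=1}P\leq-c_m\|W\|.
\end{equation}
We work in normal coordinates $x$ at $p$, with $r=\|x\|$. We write $O_j(r^s)$ for a function whose derivatives of order $i\leq j$ are $O(r^{s-i})$.

\begin{lemma} \label{lemma: expansion}
We have $b=r-\frac1{n-2}rQ(x)+O_2(r^6)$, where $Q$ is a homogeneous quartic polynomial with
\[
\Big|Q+\frac\kappa{60}P\Big|\leq C_m\|W\|^2r^4.
\]
\end{lemma}

\begin{proof}
Let $\theta$ and $\theta_\kappa$ be the volume densities of $M$ and $M_\kappa$ in normal coordinates. On an Einstein manifold, the Jacobi equation gives the standard expansion
\[
\log\theta=-\frac16\ric(x,x)-\frac1{180}\|R_x\|^2+O(r^5).
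\]
Thus the smooth function $\log(\theta/\theta_\kappa)$ equals $-F/180+O(r^5)$, where
\[
F:=\|R_x\|^2-\|R^0_x\|^2=-6\kappa P+\|W_x\|^2.
\]
It follows that
\[
\Delta G_\kappa(r)=G_\kappa'(r)\,\partial_r\log(\theta/\theta_\kappa)=\frac{n-2}{45}r^{-n}F+O_1(r^{5-n}).
\]

Let $\Delta_0$ be the flat Laplacian. For a homogeneous quartic $Q$, we have
\[
\Delta_0(r^{2-n}Q)=-r^{-n}\mathcal{A}Q,\qquad\text{where }\ \mathcal{A}Q:=8(n-2)Q-r^2\Delta_0Q.
\]
On the spherical harmonics of degrees $4$, $2$ and $0$, the operator $\mathcal A$ has eigenvalues $8(n-2)$, $6(n-4)$ and $4(n-6)$. These are positive because $n\geq8$. Set $Q:=\frac{n-2}{45}\mathcal{A}^{-1}F$. Since $P$ is harmonic, $Q$ satisfies the stated bound.

The function $h:=G-G_\kappa(r)-r^{2-n}Q$ is $o(r^{2-n})$, and $\Delta h=O_1(r^{5-n})$. Also, $\Delta r^{7-n}=-(5(n-7)+o(1))r^{5-n}$. On a small punctured ball, the maximum principle therefore gives $|h|\leq Ar^{7-n}+\eta G$ for a fixed large $A$ and every $\eta>0$. Letting $\eta\to0$ and applying Schauder estimates on dyadic annuli, we get $h=O_2(r^{7-n})$. The expansion of $b$ follows by applying $G_\kappa^{-1}$.
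\end{proof}

\begin{theorem} \label{th: failure}
Suppose that $W\neq0$ at $p$. Then the inequality $\cH\leq2g$ fails in every neighbourhood of $p$.

Moreover, there is $\delta_m>0$ such that, if $0<\|W\|<\delta_m\kappa$ at $p$, then the inequality $\|\nabla b\|\leq1$ also fails in every neighbourhood of $p$.
\end{theorem}

\begin{proof}
In a radially parallel frame, $r\hess r=g-dr\otimes dr-\frac13R_x+O(r^3)$. We insert this and Lemma \ref{lemma: expansion} into \eqref{eq: B}, and subtract the same expansion on $M_\kappa$, where $\cH=2g$. This gives $\cH=2g-\frac23W_x^++O(r^3)$, and in particular
\[
\cH(\nabla r,\nabla r)=2-\frac{P(x)}{3r^2}+O(r^3).
\]
By \eqref{eq: P}, this exceeds $2$ along some ray for all small $r$.

If $0<\|W\|<\delta_m\kappa$ with $\delta_m:=c_m/(60C_m)$, then \eqref{eq: P} and Lemma \ref{lemma: expansion} show that $Q<0$ along some ray. On that ray, for all small $r$,
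\[
\|\nabla b\|\geq\partial_rb=1-\frac5{n-2}Q(x)+O(r^5)>1. \qedhere
\]
\end{proof}

\begin{corollary}
Let $\Omega\subset\C^m$, $m\geq4$, be a smooth, bounded, strongly convex domain which is not biholomorphic to the ball. Equip it with its complete K\"ahler--Einstein metric with $\ric=-2(m+1)g$.

Then both inequalities in \eqref{eq: hyperbolic} fail for some choice of $p\in\Omega$.
\end{corollary}

\begin{proof}
By Cheng and Yau \cite{CY}, the metric exists and its holomorphic sectional curvature tends to $-4$ at $\partial\Omega$. That is, $\|W\|\to0$ there. The metric is non-parabolic, since $\Omega$ carries bounded non-constant pluriharmonic functions.

As $\Omega$ is simply connected and is not biholomorphic to the ball, $W$ does not vanish identically. By real analyticity, it is non-zero on a dense set. Hence there are points with $0<\|W\|<\delta_m$, and Theorem \ref{th: failure} applies at any of them.
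\end{proof}

\end{document}
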